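\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}

\begin{document}

\title{Global well-posedness in the energy space for the Camassa-Holm equation with cubic nonlinearity and instability of its peakons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuation beyond blow-up of solutions to the cubic Camassa-Holm (Fokas-Olver-Rosenau-Qiao) equation. Every initial datum in $H^1(\R)$ is shown to generate a unique global entropy solution, which is Lipschitz continuous at positive times and depends continuously on the datum in $H^1(\R)$. For finite nonnegative momentum, this flow is the only continuous semigroup of weak solutions, and its energy decays exactly like $t^{-1/3}$. Moreover, the peakons are orbitally unstable under every weak continuation that keeps the momentum nonnegative. The flow has no continuous extension to the integrable two-component system.
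\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},$$
is an integrable model of shallow water waves whose smooth solutions may break in finite time \cite{CE}. Its theory does not end at the breaking time. Global weak solutions exist for all data in the energy space $H^1(\R)$ \cite{BC,XZ}, and the conservative ones are unique \cite{BCZ} and form a continuous flow. Its peaked solitons (peakons) are orbitally stable \cite{CS}. For the Novikov equation, which is cubic, unique global conservative solutions exist in $H^1\cap W^{1,4}$ \cite{CCL}.

No such theory has been available for the other basic cubic model, the cubic CH or Fokas-Olver-Rosenau-Qiao (FORQ) equation \cite{Fo,Fu,OR,Q}
\begin{equation}\label{forq}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx}.
\end{equation}
It is the reduction $v=u$ of the integrable system of Song, Qu and Qiao \cite{SQQ},
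\begin{equation}\label{sqq}
\left\{\begin{array}{ll}
m_t+\big((u+u_x)(v-v_x)m\big)_x=0,& m=u-u_{xx},\\
n_t+\big((u+u_x)(v-v_x)n\big)_x=0,& n=v-v_{xx}.
\end{array}\right.
\end{equation}
Eq.(\ref{forq}) is locally well-posed in $H^s$ for $s>\frac52$ \cite{FGLQ}, and its strong solutions blow up for large classes of data \cite{CLQZ,GL2,GLOQ}. Its peakons $c_1e^{-|x-\frac23c_1^2t|}$ are orbitally stable in $H^1$ under perturbations with nonnegative momentum, for as long as the perturbed strong solution exists \cite{QLL}. For the system (\ref{sqq}), Yan, Qiao and Zhang \cite{YQZ} found explicit peakons, the blow-up scenario and a sufficient condition for blow-up.

Below the regularity of strong solutions, Geba \cite{Ge} recently proved norm inflation for (\ref{forq}) in $H^{5/2}$, and Himonas and Holliman \cite{HH} proved non-uniqueness in $H^s$ for $s<\frac32$. When $m_0$ is a finite measure, Gao and Liu \cite{GL1,GL2} constructed global weak solutions and gave examples of non-uniqueness. A different notion of multipeakon solution, based on the Lax pair, is studied in \cite{ChS}. The work closest to ours is that of Q. Zhang \cite{Z}. He obtained global entropy solutions, with uniqueness and stability in $W^{1,1}$, under the hypothesis $u_0'\in BV(\R)$. This hypothesis is a full derivative above the energy space.

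The main goal of this paper is to prove that Eq.(\ref{forq}) is globally well-posed in $H^1(\R)$ in the class of entropy solutions, with no further condition on the datum (see Theorem \ref{main} below). The travelling peakons are not entropy solutions, so one may ask whether another selection would be better. For finite nonnegative momentum there is no choice: the entropy flow is the only $H^1$-continuous semigroup of weak solutions (Theorem \ref{canon}). Moreover, the stability proved in \cite{QLL} is lost after blow-up under \emph{every} weak continuation with nonnegative momentum (Theorem \ref{unst}). Along the entropy flow the energy of such data decays exactly like $t^{-1/3}$ (Theorem \ref{decay}). The restriction to the scalar equation is necessary, since the flow cannot be extended continuously to the system (\ref{sqq}) (Remark \ref{two}).

The difficulty is uniqueness. The slope $w=u_x$ solves a balance law with flux $u^2w-\frac13w^3$, and comparing two solutions produces the term $(u_1^2-u_2^2)w_x$. The flux has an inflection point at $w=0$, so there is no Oleinik estimate to put $w$ in $BV$. We remove this term by following the trajectories of $u^2$, in the spirit of the Lagrangian argument of \cite{DKT} for the CH equation. One then needs a bound for the variation of $w$ in \emph{time}, uniformly over the trajectories. We prove such a bound with a loss of two logarithms (Theorem \ref{osc}), by showing that each oscillation seen on a trajectory occupies a definite area in its past. The idea of counting oscillations by the room they occupy comes from Marconi's length estimate \cite{Ma} for homogeneous conservation laws. Here the count has to be made along a single curve, with sources and rough coefficients. The double logarithm is admissible because the resulting Gronwall inequality is of second order. A similar gain is used for the Vlasov-Poisson system in \cite{Mi}.

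The paper proceeds as follows. Section 2 introduces entropy solutions and the viscous approximation. Section 3 contains the oscillation estimate, and Section 4 the global well-posedness. Section 5 treats nonnegative momentum and the peakons.

\section{Entropy solutions}

In this section, we define the solutions and construct them as limits of viscous ones. Put $p(x)\triangleq\frac12e^{-|x|}$, $w\triangleq u_x$, $E(t)\triangleq\int(u^2+w^2)\,dx$ and
\begin{gather*}
P\triangleq p*\big(\tfrac23u^3+uw^2\big)+\tfrac13p_x*w^3,\qquad
N\triangleq p_x*\big(\tfrac23u^3+uw^2\big)+\tfrac13p*w^3,\\
G\triangleq\tfrac23u^3-uw^2-P.
\end{gather*}
Then $P_x=N-\frac13w^3$, and convolution with $p$ turns (\ref{forq}) into its usual weak form
\begin{equation}\label{weak}
u_t+\big(\tfrac13u^3+P\big)_x=0,\qquad\text{that is,}\qquad u_t+u^2w-\tfrac13w^3+N=0.
\end{equation}
Differentiation in $x$ gives
\begin{equation}\label{slope}
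w_t+\big(u^2w-\tfrac13w^3\big)_x=G+2uw^2.
\end{equation}

\begin{definition}
Let $0<T\le\infty$. A weak solution on $[0,T)$ is a function $u\in C([0,T);H^1(\R))$ which satisfies (\ref{weak}) in distributions and whose slope is bounded on $[t_1,t_2]\times\R$ whenever $0<t_1<t_2<T$. It is an entropy solution if, for every convex $\eta\in C^2(\R)$ and $g'(k)=k^2\eta'(k)$,
\begin{equation}\label{ent}
\eta(w)_t+\big(u^2\eta(w)-g(w)\big)_x\le\eta'(w)G+2uw\,\eta(w)\quad\text{in }\mathcal D'((0,T)\times\R).
\end{equation}
\end{definition}

This is Kruzhkov's condition \cite{Kr} for (\ref{slope}). Strong $H^s$ solutions with $s>\frac52$ satisfy it with equality. Both notions are invariant under $u\mapsto\lambda u(\lambda^2t,x)$, so it suffices to consider data with $\|u_0\|_{H^1}\le1$. Unless otherwise stated, $C$ and $c$ are positive absolute constants.

For $0<\e\le1$, consider
\begin{equation}\label{visc}
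u_t+\big(\tfrac13u^3+P\big)_x=\e u_{xx},
\end{equation}
which is (\ref{forq}) with $\e m_{xx}$ on the right. With $\LL\triangleq\partial_t+(u^2-w^2)\partial_x-\e\partial_x^2$, its smooth solutions satisfy
\begin{equation}\label{Luw}
\LL u=-\tfrac23w^3-N,\qquad \LL w=G.
\end{equation}

\begin{lemma}\label{lv}
Let $u_0\in H^\infty(\R)$ and $\|u_0\|_{H^1}\le1$. Then (\ref{visc}) has a global solution in $C([0,\infty);H^\infty)$, and for $t>0$, $R\ge1$,
\begin{gather}
E(t)+2\e\int_0^t\|w\|_{H^1}^2\,ds=E(0),\label{en}\\
\|w(t)\|_{L^\infty}\le C(1+t^{-1/3}),\label{lip}\\
\int_{|x|>2R}(u^2+w^2)(t)\,dx\le\int_{|x|>R}(u^2+w^2)(0)\,dx+\frac{C(1+t)}R.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The nonlinearity is bounded in $H^{k-1}$ by $C_k\|u\|_{W^{1,\infty}}^2\|u\|_{H^k}$. Hence the semilinear heat equation (\ref{visc}) has a smooth solution as long as $\|u\|_{W^{1,\infty}}$ stays bounded. For $e=\frac12(u^2+w^2)$ one computes
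\begin{equation}\label{loc}
e_t+\big(\tfrac1{12}u^4+\tfrac12u^2w^2-\tfrac14w^4+uP\big)_x=\e e_{xx}-\e(w^2+w_x^2).
\end{equation}
This gives (\ref{en}), and therefore $|u|\le1$ and $|N|+|P|\le C(1+\|w\|_{L^\infty})$.

Let $\lambda\ge1$ and $f(t)=\|w+\lambda u\|_{L^\infty}$. By (\ref{Luw}),
$$\LL(w+\lambda u)=-\tfrac23\lambda w^3+G-\lambda N.$$
Suppose $f\ge2\lambda$. Then $\|w\|_{L^\infty}\le2f$, and at a point where $f$ is attained, $w$ has the sign of $w+\lambda u$ and $|w|\ge f/2$. Thus $f'\le-\frac\lambda{12}f^3+Cf^2$ a.e., and $f'\le-\frac\lambda{24}f^3$ when $f\ge C\lambda$. So $f$ stays bounded, the solution is global, and
$$f(t)\le C\lambda+C(\lambda t)^{-1/2}.$$
The choice $\lambda=\max(1,t^{-1/3})$ gives (\ref{lip}). The flux in (\ref{loc}) now has $L^1$ norm at most $C(1+t^{-2/3})$, and (\ref{tail}) follows on multiplying (\ref{loc}) by a cut-off function of $x/R$.
\end{proof}

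\begin{proposition}\label{comp}
Let $u^\e$ be solutions as in Lemma \ref{lv}, with $\e\to0$. Along a subsequence, $u^\e\to u$ locally uniformly on $[0,\infty)\times\R$ and $w^\e\to w=u_x$ a.e. The limit is weakly continuous in time with values in $H^1$, and satisfies (\ref{weak}), (\ref{ent}) and (\ref{lip}). If $u^\e(0)$ converges in $H^1$, then it also satisfies (\ref{tail}) and $E(t)\le E(0)$.
\end{proposition}

\begin{proof}
The sequence is bounded in $L^\infty(0,\infty;H^1)$, and $u^\e_t$ is bounded in $L^2(0,T;H^{-1}_{loc})$ for each $T$. This gives the locally uniform convergence and the weak continuity.

For any $\eta\in C^2$, the left side of (\ref{ent}) for $u^\e$ equals the right side plus
$$\e\,\eta(w^\e)_{xx}-\e\,\eta''(w^\e)(w^\e_x)^2.$$
Locally in $\{t>0\}$, the first of these terms tends to zero in $H^{-1}$ and the second is bounded in $L^1$, by (\ref{en}) and (\ref{lip}). The left side is also bounded in $W^{-1,\infty}_{loc}$, so it is precompact in $H^{-1}_{loc}$ by Murat's lemma \cite{Mu}. Following Tartar \cite{Ta}, apply the div-curl lemma to $\eta(k)=k$ and $\eta(k)=k^3/3$. The terms containing $u^2$ cancel, and the Young measure $\nu$ of $w^\e$ satisfies
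$$\iint\Big[\tfrac15(k-l)(k^5-l^5)-\tfrac19(k^3-l^3)^2\Big]d\nu(k)\,d\nu(l)=0\quad\text{a.e.}$$
The integrand is positive for $k\ne l$ by the Cauchy-Schwarz inequality. Hence $\nu$ is a Dirac mass, and $w^\e\to w$ a.e. along a subsequence. The rest follows by dominated convergence and weak lower semicontinuity.
\end{proof}

We call any such $u$ a \emph{viscous limit}. If $u$ is a viscous limit, then so is $u(t_0+\cdot)$ for each $t_0\ge0$.

Now let $u$ be an entropy solution or a viscous limit, with
\begin{equation}\label{K}
|u|\le K,\qquad |w|\le Kt^{-1/3}
\end{equation}
on a time interval contained in $[0,3]$. Since $\|(u^2)_x\|_{L^\infty}$ is integrable in time, the problem
$$X_t=u^2(t,X),\qquad X(0,y)=y,$$
defines a bi-Lipschitz change of variables. We call the curves $X(\cdot,y)$ trajectories and $y$ their label. Set $J\triangleq X_y$, $U\triangleq u(t,X)$ and $W\triangleq w(t,X)$. With constants depending on $K$, we have $|X-y|\le C$, $C^{-1}\le J\le C$ and
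\begin{equation}\label{lag}
X_t=U^2,\qquad J_t=2UWJ,\qquad U_y=JW,\qquad U_t=\tfrac13W^3-N(t,X).
\end{equation}
Changing variables in (\ref{ent}) and letting $\eta$ tend to $|\cdot-k|$, we get
\begin{equation}\label{lent}
\big(J|W-k|\big)_t-\tfrac13|W^3-k^3|_y\le \operatorname{sgn}(W-k)\,\Gamma+J_t|W-k|,\qquad k\in\R,
\end{equation}
where $\Gamma\triangleq J\,G(t,X)$.

\section{Oscillations along trajectories}

In this section, we show that $W(\cdot,y)$ is nearly of bounded variation, uniformly in $y$. For a solution of Lemma \ref{lv}, define $V$ by
$$V_x=u,\qquad V_t=-\tfrac13u^3-P+\e w,\qquad V(1,0)=0.$$
Then $\LL V=G$. Hence $\theta\triangleq w-V$, a primitive of $-m$, satisfies $\LL\theta=0$.

Fix $0<a\le1$ and consider times in $[a/2,3a]$. Put $\Lambda=C_0a^{-1/3}$ and $t_*=c_0a$. Measure $t-a/2$ in units of $t_*$, measure $x$ and $y$ in units of $\Lambda^2t_*$, and measure $\theta,V,w$ in units of $\Lambda$. Set $b=u^2/\Lambda^2$ and write $\e$ again for $\e/(\Lambda^4t_*)$. By (\ref{lip}), we can choose $C_0$ large and then $c_0\le\frac12$ small so that
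\begin{equation}\label{norm}
\begin{gathered}
\LL\theta=\theta_t+(b-w^2)\theta_x-\e\theta_{xx}=0,\qquad w=\theta+V,\\
|w|,\ |b|,\ |b_x|,\ |V_t|,\ |V_x|\le1
\end{gathered}
\end{equation}
on $[0,T_1]\times\R$, where $T_1=5/(2c_0)$. The interval $[a,3a]$ becomes a subinterval of $[1,T_1]$. The trajectories are those of $b$, and still $C^{-1}\le X_y\le C$.

The next two lemmas concern (\ref{norm}). For a point $\pp$ of the strip, $t_\pp$, $y_\pp$ and $\gamma_\pp(t)$ denote its time, its label and the trajectory through it. Given $h,\kappa\in(0,1]$, let $\HH(\pp)$ be the connected component containing $\pp$ of
$$\{\theta>\theta(\pp)-h\}\cap\{0\le t\le t_\pp,\ y>y_\pp-\kappa\}.$$

\begin{lemma}\label{area}
Let $\e$ be small in terms of $h$ and $\kappa$. If $t_\pp\ge1$ and $w(\pp)\ge2h$, then for some $\Omega\in[h,2]$,
$$\big|\HH(\pp)\cap\{t\ge t_\pp-\Omega,\ |y-y_\pp|\le\Omega^3\}\big|\ge c\,h\,\Omega^3.$$
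\end{lemma}

\begin{proof}
Write $\HH=\HH(\pp)$ and $z=(\theta-\theta(\pp)+h)1_\HH$. This function is continuous on $\{t\le t_\pp,\ y>y_\pp-\kappa\}$, and $z(\pp)=h$. The constants in $O(\e)$ below depend only on $h$ and $\kappa$.

\smallskip\noindent{\it Step 1}. We select a box by a doubling argument of the type used in \cite{PQS}. Let $\alpha>0$ be a small absolute constant and $d=\alpha h\min(\kappa,h^3)$. For a point $\qq$ with $z(\qq)\ge h$, put
$$\Omega(\qq)=w(\pp)-h+z(\qq),\qquad \tau(\qq)=\alpha\,\Omega(\qq)\sqrt{h/z(\qq)},$$
$$\BB(\qq)=\{t_\qq-\tau(\qq)\le t\le t_\qq,\ \ -d\le x-\gamma_\qq(t)\le40\,\Omega(\qq)^2\tau(\qq)\}.$$
Note that $\Omega(\qq)\ge z(\qq)$, $\tau(\qq)\ge\alpha h$ and $w(\qq)=\Omega(\qq)+V(\qq)-V(\pp)$.

Start from $\qq_0=\pp$, and choose $\qq_{n+1}\in\BB(\qq_n)$ with $z(\qq_{n+1})>2z(\qq_n)$ as long as this is possible. We claim that $\Omega_n=\Omega(\qq_n)\le2$. This holds for $n=0$. If it holds for $n$, then $(n+1)h\le2^nh\le2$, and $\tau(\qq_i)\le\alpha2^{-i/2}\Omega_n$ for $i\le n$. Adding the displacements, we find on $\BB(\qq_n)$ that
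$$t_\pp-t\le4\alpha\Omega_n,\qquad -C\alpha\min(\kappa,h^3)\le y-y_\pp\le C\alpha\Omega_n^3 .$$
For small $\alpha$, the box therefore lies in the domain of $z$, and on it
\begin{equation}\label{box}
t\ge t_\pp-\Omega_n,\qquad |y-y_\pp|\le\Omega_n^3,\qquad |V-V(\pp)|\le\Omega_n/6 .
\end{equation}
In particular $\Omega_{n+1}\le1+\frac13$, which proves the claim. Since $2^nh\le2$, the process stops at some $\qq$. Write $\BB,\Omega,\tau$ for the corresponding objects and $z_*=z(\qq)$. Then $z\le2z_*$ on $\BB$.

\smallskip\noindent{\it Step 2}. On $\BB$ use the coordinate $\xi=x-\gamma_\qq(t)$, and set
$$\beta=b-\dot\gamma_\qq,\qquad \zeta=(z-z_*/2)_+,\qquad \omega=\Omega-z_*/2+V-V(\pp).$$
Then $|\beta|\le|\xi|\le\Omega^2$, $0\le\zeta\le\frac32z_*$ and $\frac13\Omega\le\omega\le2\Omega$. Also $w=\omega+\zeta$ where $\zeta>0$. Locally, $\zeta$ is either zero or the positive part of a solution, so $\LL\zeta\le0$. In divergence form,
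\begin{equation}\label{sub}
\zeta_t+F_\xi-\e\zeta_{\xi\xi}\le C\zeta,\qquad F\triangleq\big(\beta-\omega^2-\omega\zeta-\tfrac13\zeta^2\big)\zeta .
\end{equation}
Where $\zeta>0$, the speeds $F/\zeta$ and $\beta-w^2$ have modulus at most $17\Omega^2$. Both are negative for $\xi\le0$, because $d<\Omega^2/9$.

Let $\ell=20\Omega^2\tau$. Let $\phi$ be a smooth nondecreasing function, equal to $0$ near $-d$ and to $1$ for $\xi\ge-d/2$. Define
$$Z(t,\xi)=\int_{-d}^\xi\phi\,\zeta\,d\xi'\quad\text{on}\quad \BB'=\{t_\qq-\tau/2\le t\le t_\qq,\ -d/2\le\xi\le\ell\}.$$
Test (\ref{sub}) with $\tilde\phi=\phi(\xi)\phi_1(\xi-17\Omega^2(t_\qq-t))$, where $\phi_1$ decreases smoothly from $1$ at $\ell$ to $0$ at $22\Omega^2\tau$. The bounds on the speed give $\zeta\tilde\phi_t+F\tilde\phi_\xi\le0$. Hence $\frac d{dt}\int\tilde\phi\zeta\le C\int\tilde\phi\zeta+O(\e)$. Averaging over starting times in $[t_\qq-\tau,t_\qq-\tau/2]$, we obtain
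\begin{equation}\label{Zup}
\sup_{\BB'}Z\le Cz_*\tau^{-1}|\HH\cap\BB|+O(\e).
\end{equation}
Next multiply (\ref{sub}) by $\phi$ and integrate from $-d$ to $\xi$. Since $\phi'F\le0$, we get $Z_t+F-\e Z_{\xi\xi}\le CZ+O(\e)$ on $\BB'$. As $Z_\xi=\zeta$ there,
\begin{equation}\label{LZ}
\LL Z\le-\omega\zeta^2-\tfrac23\zeta^3+CZ+O(\e)\le-\tfrac13\Omega\zeta^2+CZ+O(\e).
\end{equation}

\smallskip\noindent{\it Step 3}. Let
$$\chi=z_*\Big(\frac{4(t_\qq-t)}\tau+\frac{2\xi_+^2}{\ell^2}+\frac{8\xi_-^2}{d^2}\Big),\qquad \lambda=\frac{C_1}{\Omega z_*\tau},\qquad \Phi=\zeta-\chi+\lambda Z .$$
We have $\chi\ge2z_*$ on the parabolic boundary of $\BB'$. Where $\zeta>0$, the bounds on $\beta-w^2$ give $\LL\chi\ge-8z_*/\tau-O(\e)$.

Suppose that $\lambda Z\le z_*/8$ on $\BB'$. Then $\Phi<0$ on the parabolic boundary. Where $\Phi>z_*/4$ we have $\zeta>z_*/8$, and so by (\ref{LZ}),
$$\LL\Phi\le\frac{z_*}\tau\Big(8-\frac{C_1}{192}+C\tau\Big)+O(\e)<0$$
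if $C_1$ is a large absolute constant and $\e$ is small. The weak maximum principle gives $\Phi\le z_*/4$ on $\BB'$. This contradicts $\Phi(\qq)\ge z_*/2$.

Therefore $\sup_{\BB'}Z>z_*/(8\lambda)$. For small $\e$, (\ref{Zup}) yields
$$|\HH\cap\BB|\ge c\,\Omega z_*\tau^2=c\,\alpha^2h\,\Omega^3 .$$
Together with (\ref{box}), this proves the lemma.
\end{proof}

\begin{lemma}\label{disj}
Let $\e$ be small in terms of $h$ and $\kappa$. Suppose that
$$t_\pp<t_\qq<t_{\pp'},\qquad y_\pp+\kappa\le y_\qq\le y_{\pp'}-\kappa,\qquad \theta(\qq)\le\min\{\theta(\pp),\theta(\pp')\}-2h.$$
Then $\HH(\pp)$ and $\HH(\pp')$ are disjoint.
\end{lemma}

\begin{proof}
For $t\le t_\qq$, let $\xi=x-\gamma_\qq(t)$ and
$$\chi=e^{2t}\xi_-^2+\big(\xi-3(t_\qq-t)\big)_+^2 .$$
In this frame the drift of $\LL$ is at least $-3$ and at most $|\xi|$, so $\LL\chi\ge-C_2\e$. Thus $S=\theta+\mu(\chi+2C_2\e t)$ satisfies $\LL S>0$ for every $\mu>0$. By (\ref{norm}), $\theta\ge\theta(\qq)-C-|\xi|$. Hence $S\to\infty$ as $|\xi|\to\infty$, and we may fix $\mu=\mu(\kappa)$ so that $S\ge\theta(\qq)+1$ for $y\le y_\qq-\kappa$.

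For small $\e$, the point $\qq$ lies in $\{S<\theta(\qq)+h,\ 0\le t\le t_\qq\}$. Its component in this set is bounded, and since $\LL S>0$, the minimum of $S$ on the component is attained at $t=0$. So there is a path from $\{t=0\}$ to $\qq$ on which
$$t\le t_\qq,\qquad y>y_\qq-\kappa,\qquad \theta<\theta(\qq)+h.$$
Continue it along $\gamma_\qq$ up to $t=T_1$. The resulting path joins the two sides of the strip. It avoids $\HH(\pp)$ and $\HH(\pp')$, as well as the half-lines $\{t=t_\pp,\ y\le y_\pp\}$ and $\{t=t_{\pp'},\ y\ge y_{\pp'}\}$. If $\HH(\pp)$ met $\HH(\pp')$, the union of these four sets would contain a path from $x=-\infty$ to $x=+\infty$ in the strip. The two paths would have to intersect, which is a contradiction.
\end{proof}

We also need an elementary fact. For a real function $f$ on a subset of $\R$, let $\nu_f(h)$ be the supremum of those $n$ for which there are $t_0<\dots<t_n$ such that the increments $f(t_i)-f(t_{i-1})$ alternate in sign and exceed $h$ in modulus.

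\begin{lemma}\label{seq}
If $f$ is defined on a finite set, its total variation is at most $\int_0^\infty\nu_f(h)\,dh$.
\end{lemma}

\begin{proof}
We use induction on the number of points. Deleting points never increases $\nu_f$, so we may assume that all increments are nonzero and alternate in sign. Let $d$ be their least modulus. If it belongs to the first or last increment, delete the outer point. Otherwise delete both points of an increment of modulus $d$. If $j$ points are deleted, the variation drops by $jd$, while $\nu_f(h)$ drops by at least $j$ for every $h<d$.
\end{proof}

We now state the oscillation estimate in the original variables.

\begin{theorem}\label{osc}
Let $u$ be a viscous limit. For a.e. $y$, the function $W(\cdot,y)$ has essential one-sided limits at every point of $(0,3)$, and
\begin{equation}\label{mod}
\int_{I\cap(I-\sigma)}|W(t+\sigma,y)-W(t,y)|\,dt\le C\sigma a^{-1/3}\Big(\log\frac a\sigma+\frac{|I|}a\log^2\frac a\sigma\Big)
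\end{equation}
for all $0<a\le1$, all intervals $I\subset[a,3a]$ and all $0<\sigma\le a/2$.
\end{theorem}

\begin{proof}
\noindent{\it Step 1}. Along a subsequence, $X^\e\to X$ and $V^\e\to V$ locally uniformly for $0<t\le3$. The maps $X^\e$ are uniformly bi-Lipschitz, so $W^\e\to W$ in $L^1_{loc}$, and we may assume convergence a.e. By Fubini's theorem and the density theorem, for a.e. $y$ there is a set $S_y\subset(0,3]$ of full measure with the following property. For each $t\in S_y$ there is a sequence $y'\downarrow y$ along which
\begin{equation}\label{good}
\lim_{\e\to0}W^\e(t,y')=W(t,y')\longrightarrow W(t,y).
\end{equation}
Fix such a $y$, and pass to the units of (\ref{norm}). Let $\Theta(t)=W(t,y)-V(t,X(t,y))$ on $I\cap S_y$. The last term is $2$-Lipschitz in $t$, so $\Theta$ has oscillation at most $C$.

\smallskip\noindent{\it Step 2}. We claim that
\begin{equation}\label{count}
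\nu_\Theta(6h)\le\frac Ch\Big(1+|I|\log\frac2h\Big),\qquad 0<h\le1 .
\end{equation}
Take $t_0<\dots<t_n$ as in the definition of $\nu_\Theta(6h)$. They are alternately peaks and valleys. Call a peak strong if $W>2h$ there, and a valley strong if $W<-2h$ there. If $t_i-t_{i-1}\le h$, then $W$ at the peak exceeds $W$ at the valley by more than $4h$, so one of the two is strong. At most $|I|/h$ gaps are longer than $h$. By the symmetry $(\theta,V)\mapsto(-\theta,-V)$ of (\ref{norm}), it suffices to bound the number of strong peaks.

By (\ref{good}), we can choose $y<y_0<\dots<y_n<y+h^3$ so that, for all small $\e$, the same strict inequalities hold for $\theta^\e$ and $w^\e$ at the points $\pp_i=(t_i,X^\e(t_i,y_i))$. Let $\kappa=\min_i(y_i-y_{i-1})$, and then take $\e$ small. Lemma \ref{disj}, applied with the lowest valley between two peaks, shows that the sets $\HH(\pp_i)$ of the peaks are disjoint. Consider
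$$\Psi(t,y')=\big(h^3+|y'-y|+\operatorname{dist}(t,I)^3\big)^{-1}\quad\text{on }\ [0,T_1]\times[y-9,y+9].$$
On the set appearing in Lemma \ref{area} we have $\Psi\ge\frac14\Omega^{-3}$. So each strong peak contributes at least $ch$ to $\iint\Psi\,dt\,dy'$. Integrating first in $y'$ shows that this integral is at most $C(1+|I|\log\frac2h)$, and (\ref{count}) follows. In particular $\nu_\Theta(h)$ is finite for every $h>0$, which gives the one-sided limits.

\smallskip\noindent{\it Step 3}. For a.e. $t\in(0,\sigma)$, apply Lemma \ref{seq} to the restriction $f$ of $\Theta$ to $(t+\sigma\mathbb Z)\cap I$. We have $\nu_f\le\min(|I|/\sigma,\nu_\Theta)$, and $\nu_\Theta(h)=0$ for $h\ge C$. Splitting the integral at $h=\sigma$, we see that the variation of $f$ is at most
$$C\big(\log(2+\sigma^{-1})+|I|\log^2(2+\sigma^{-1})\big).$$
The same bound holds for $W(\cdot,y)$, which differs from $\Theta$ by a $2$-Lipschitz function. Integrating over $t\in(0,\sigma)$ and returning to the original units gives (\ref{mod}).
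\end{proof}

\begin{corollary}\label{ex}
If $u^\e(0)$ converges in $H^1$, then the viscous limit belongs to $C([0,\infty);H^1)$, and hence is an entropy solution.
\end{corollary}

\begin{proof}
By weak continuity, it suffices to show that $E$ is continuous. At $t=0$ this follows from $E(t)\le E(0)$. Let $0<t_0<3$. By Theorem \ref{osc} and dominated convergence, $W(t)$ has one-sided limits in $L^1_{loc}$ as $t\to t_0$ outside a null set of times. But $W=U_y/J$ is weakly continuous in $t$. So both limits equal $W(t_0)$, and the null set can be dropped by weak lower semicontinuity. Thus $(U^2+W^2)J$ is continuous at $t_0$ in $L^1_{loc}$. Later times are handled by a time translation. Now (\ref{tail}) gives the continuity of $E$.
\end{proof}

\section{Global well-posedness}

In this section, we compare an arbitrary entropy solution with a viscous limit, and then prove the main theorem. Set $d\pi\triangleq e^{-|y|/2}dy$ and $\|f\|\triangleq\int|f|\,d\pi$. For two solutions, each in its own Lagrangian variables, write $\widehat f\triangleq f_1-f_2$. For an entropy solution satisfying (\ref{K}), the map $t\mapsto W(t)$ is continuous in this norm up to $t=0$, since $w$ is continuous in $L^2$.

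\begin{lemma}\label{stab}
For every $K$ there are $T\in(0,\frac12]$ and $C>0$ with the following property. Let $u_1$ be an entropy solution satisfying (\ref{K}) on $[0,T_0]$, and let $u_2$ be an entropy solution which is a viscous limit. Then for $0\le t\le\min(T,T_0)$ and $0<\delta\le\frac14$,
\begin{multline}\label{st}
\big(\|\widehat X\|+\|\widehat J\|+\|\widehat U\|+\|\widehat W\|\big)(t)\\
\le C\Big(\delta^{-1/4}\|u_1(0)-u_2(0)\|_{H^1}+\delta^{1/4}+\sup_{t\le s\le t+\delta}\|W_2(s)-W_2(t)\|\Big).
\end{multline}
\end{lemma}

\begin{proof}
Here constants depend on $K$, and $t\le\min(\frac12,T_0)$. Let $\rho_0\in C_c^\infty(0,1)$ be nonnegative with integral one, and put
$$\sigma(t)=\delta t^2,\qquad \rho(t,s)=\frac1{\sigma(t)}\rho_0\Big(\frac{s-t}{\sigma(t)}\Big).$$
Then $\rho\le C/\sigma$, $|\rho_s|\le C/\sigma^2$ and $|\rho_t+\rho_s|\le C/(t\sigma)$. Define
$$r(t,y)=\frac1{\sigma(t)}\int_t^{t+\sigma(t)}|W_2(s,y)-W_2(t,y)|\,ds,\qquad R(t)=\|r(t)\|.$$
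With $\Delta=|W_1(t,y)-W_2(s,y)|$, let $D=D_1+D_2$, where
$$D_1(t)=\|\widehat U(t)\|+\iint J_1(t,y)\,\Delta\,\rho\,ds\,d\pi,\qquad D_2(t)=\int_0^t\big(\|\widehat X_t\|+\|\widehat J_t\|\big)\,dt' .$$
The function $D$ is continuous, and $D(0+)\le C\|u_1(0)-u_2(0)\|_{H^1}$. The left side of (\ref{st}) is at most $C(D+R)$.

\smallskip\noindent{\it Step 1}. We estimate the lower-order terms. By (\ref{lag}),
\begin{equation}\label{D2}
D_2'\le Ct^{-1/3}(D+R).
\end{equation}
In Lagrangian variables, $N$ and $P$ are integrals in $y'$ of cubic polynomials in $(U,W)$ against $e^{-|X(y)-X(y')|}J(y')$, with or without the factor $\operatorname{sgn}(y-y')$. Since $|X_i-y|\le C$, the exponential is at most $Ce^{-|y-y'|}$, and its difference for the two solutions is at most $Ce^{-|y-y'|}(|\widehat X(y)|+|\widehat X(y')|)$. Convolution with $e^{-|y|}$ is bounded for $\|\cdot\|$. Therefore
\begin{equation}\label{src}
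\|\widehat U_t\|+\|\widehat\Gamma\|\le Ct^{-2/3}\big(\|\widehat U\|+\|\widehat W\|\big)+Ct^{-1}\big(\|\widehat X\|+\|\widehat J\|\big).
\end{equation}
The same estimate compares $u_2$ at the times $t$ and $s\in[t,t+\sigma]$. Using $|U_t|\le C/t$ and $|X_t|+|J_t|\le Ct^{-1/3}$, it gives
\begin{equation}\label{src2}
\|\Gamma_2(t)-\Gamma_2(s)\|\le Ct^{-2/3}\|W_2(t)-W_2(s)\|+C\delta .
\end{equation}

\smallskip\noindent{\it Step 2}. We double the variables \cite{Kr}, keeping the width of the time kernel positive as in \cite{Ku}. Write (\ref{lent}) for $W_1(t,y)$ with $k=W_2(s,y')$, and for $W_2(s,y')$ with $k=W_1(t,y)$. Test both with $\phi(t)\rho(t,s)e^{-|y|/2}$ times a mollifier in $y-y'$, where $\phi\ge0$, and add. The derivatives of this mollifier cancel, because the flux in (\ref{lent}) does not contain $J$. Let the mollifier tend to the Dirac mass. In the sense of distributions in $t$, we obtain
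\begin{align*}
\frac d{dt}\iint J_1\Delta\rho\,ds\,d\pi\le{}&\iint\big(J_1(t)\rho_t+J_2(s)\rho_s\big)\Delta\,ds\,d\pi\\
&+\iint\big(Ct^{-2/3}\Delta+|\Gamma_1(t)-\Gamma_2(s)|\big)\rho\,ds\,d\pi .
\end{align*}
In the first integral, replace $\Delta$ by $|\widehat W(t,y)|$. The result is at most $Ct^{-1/3}\|\widehat W\|$, since
$$\int\big(J_1(t)\rho_t+J_2(s)\rho_s\big)\,ds=-\int\partial_sJ_2\,\rho\,ds .$$
The replacement changes $\Delta$ by at most $|W_2(s)-W_2(t)|$, and
$$|J_1(t)\rho_t+J_2(s)\rho_s|\le J_1|\rho_t+\rho_s|+|J_2(s)-J_1(t)||\rho_s|\le\frac C{t\sigma}+\frac{C|\widehat J(t)|}{\sigma^2}.$$
Combining this with (\ref{D2})--(\ref{src2}), we arrive at
\begin{equation}\label{Dp}
D'\le C\big(t^{-2/3}D+t^{-1}D_2+t^{-1}R+\delta\big)+C\int|\widehat J|\,\frac r\sigma\,d\pi .
\end{equation}

\smallskip\noindent{\it Step 3}. Let $L(t)=\log\frac1{\delta t}$ and $\psi(t)=\int_0^tL(s)s^{-5/6}ds$, so that
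\begin{equation}\label{psi}
\psi(t)\le6t^{1/6}\log\tfrac1\delta+C .
\end{equation}
For $a\le t\le2a$, apply (\ref{mod}) on $I=[a,t+4\delta a^2]$ and integrate over the shifts in $(0,4\delta a^2)$. For $t>2a$, sum the resulting bounds over dyadic intervals. This gives, for a.e. $y$ and all $0<a<t\le\frac12$,
\begin{equation}\label{rr}
\int_a^t\frac{r(s,y)}{\sigma(s)}\,ds\le Ca^{-1/3}\Big(L(a)+L(a)^2\min\Big\{1,\frac{t-a}a\Big\}\Big).
\end{equation}
Since $\psi(t)-\psi(a)\ge c\,a^{1/6}L(a)\min\{1,(t-a)/a\}$, both the right side of (\ref{rr}) and $\log(t/a)$ are bounded by
$$Ca^{1/3}\psi'(a)\big(1+\psi(t)-\psi(a)\big).$$
Now use $|\widehat J(s,y)|\le\int_0^s|\widehat J_t(a,y)|\,da$, Fubini's theorem and (\ref{D2}):
$$\int_0^t\Big(\frac{D_2}s+\int|\widehat J|\frac r\sigma\,d\pi\Big)ds\le C\int_0^t(D+R)(a)\big(1+\psi(t)-\psi(a)\big)\psi'(a)\,da .$$
By (\ref{rr}), $\int_a^{2a}R\,dt\le C\delta a^{5/3}L(a)^2$. Summing over dyadic $a$, we see that all the terms containing $R$ contribute at most $C\delta\log^4\frac1\delta\le C\delta^{1/2}$. Since $t^{-2/3}\le\psi'(t)$, integration of (\ref{Dp}) yields
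$$D(t)\le D(0+)+C\delta^{1/2}+C_3\int_0^t\big(1+\psi(t)-\psi(a)\big)D(a)\,\psi'(a)\,da .$$
Choose $\lambda$ with $C_3(\lambda^{-1}+\lambda^{-2})\le\frac12$. Taking the supremum of $e^{-\lambda\psi}D$, we get
$$D(t)\le2\big(D(0+)+C\delta^{1/2}\big)e^{\lambda\psi(t)} .$$
Finally, choose $T$ with $6\lambda T^{1/6}\le\frac14$. By (\ref{psi}), $e^{\lambda\psi}\le C\delta^{-1/4}$ on $[0,T]$, and (\ref{st}) follows.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
For every $u_0\in H^1(\R)$, Eq.(\ref{forq}) has a global entropy solution $u(t)=S_tu_0$, and every entropy solution with datum $u_0$ coincides with it on its interval of existence. For every $T>0$, the mapping
$$H^1(\R)\ni u_0\longmapsto u\in C([0,T];H^1(\R))$$
is continuous. Moreover, $\|u(t)\|_{H^1}$ is nonincreasing, and
$$\|u_x(t)\|_{L^\infty}\le C\big(\|u_0\|_{H^1}+\|u_0\|_{H^1}^{1/3}\,t^{-1/3}\big),\qquad t>0 .$$
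\end{theorem}

\begin{proof}
By scaling, we may work in the unit ball of $H^1$.

\smallskip\noindent{\it Step 1}. Mollify $u_0$. Proposition \ref{comp} and Corollary \ref{ex} give a global entropy solution which is a viscous limit. Such solutions and their time translates satisfy (\ref{K}) with an absolute $K$. If two of them have the same datum, then letting $\delta\to0$ in (\ref{st}) shows that they have the same $X$ and $U$ on $[0,T]$. So they coincide there, and by iteration for all times. This defines $S_t$ and proves the semigroup property. The monotonicity of the norm and the bound on $u_x$ now follow from Proposition \ref{comp}.

\smallskip\noindent{\it Step 2}. Let $u_{0,n}\to u_0$ in $H^1$. By the semigroup property it suffices to prove continuity for the time $T$ of Step 1. Let $t_n\to t$ in $[0,T]$; we must show that $u_n(t_n)\to u(t)$ in $H^1$. Apply (\ref{st}) with $u_2=u$, letting first $n\to\infty$ and then $\delta\to0$. We find that
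$$(X_n,J_n,U_n,W_n)(t_n)\to(X,J,U,W)(t)\quad\text{in }L^1_{loc}.$$
The functions $X_n$ and $U_n$ are equicontinuous in $y$, so they converge locally uniformly. Hence $u_n(t_n)\rightharpoonup u(t)$ in $H^1$. If $t=0$, then $\|u_n(t_n)\|_{H^1}\le\|u_{0,n}\|_{H^1}$ gives strong convergence. If $t>0$, the functions $W_n(t_n)$ are uniformly bounded, so $(U_n^2+W_n^2)J_n$ converges in $L^1_{loc}$. By (\ref{tail}) the $H^1$ norms converge, and again the convergence is strong.

\smallskip\noindent{\it Step 3}. Let $u$ be any entropy solution on a compact interval $[0,T_0]$, scaled so that it stays in the unit ball. For $t_0>0$, both $u$ and $u_x$ are bounded on $[t_0,T_0]\times\R$. So Lemma \ref{stab} applies, with one value of $K$, from every starting time in $[t_0,T_0)$. It follows that $u(t_0+t)=S_tu(t_0)$. Letting $t_0\to0$ and using Step 2, we get $u(t)=S_tu(0)$.
\end{proof}

\begin{remark}
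The flow $S_t$ agrees with the strong solution up to the blow-up time and continues it for all later times. By Proposition \ref{comp} and uniqueness, the solutions of (\ref{visc}) with mollified data converge to $S_tu_0$ as $\e\to0$, without passing to a subsequence.
\end{remark}

\section{Instability of peakons}

In this section, we consider the cone $\PP$ of functions $u=p*m$, where $m$ is a finite nonnegative measure. If $M=m(\R)=\int u\,dx$ is the mass, then $|w|\le u\le M/2$. A weak solution with values in $\PP$ is called \emph{positive}; no entropy condition is assumed. Its mass is conserved, because the flux in (\ref{weak}) is integrable. The viscous equation preserves the sign and the integral of $m$, so $S_t$ maps $\PP$ into itself.

For a positive solution, set
$$\vartheta(t,x)\triangleq m(t)((-\infty,x]),\qquad Y(t,k)\triangleq\inf\{x:\vartheta(t,x)\ge k\},\quad 0<k<M.$$
Then $\vartheta=V-w$ a.e., where now $V=\int_{-\infty}^xu$ and $V_t=-\frac13u^3-P$. The limits $w_\pm=w(t,x\pm)$ satisfy $w_-\ge w_+$. Put
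$$\overline Q\triangleq u^2-\tfrac13(w_-^2+w_-w_++w_+^2).$$
By (\ref{slope}), $w$ is locally of bounded variation in $(t,x)$. Vol'pert's chain rule \cite[Theorems 3.96 and 3.108]{AFP} states that $Df(w)=\overline{f'}\,Dw$ for $f\in C^1$, where $\overline{f'}$ is the mean of $f'$ between the two traces of $w$. It turns (\ref{slope}) into $w_t+\overline Qw_x=G$. Hence $\vartheta_t+\overline Q\vartheta_x=0$, and then $f(\vartheta)_t+\overline Qf(\vartheta)_x=0$ for every $f\in C^1$. The measure $f(\vartheta)_x$ is the image of $f'(k)\,dk$ under $Y(t,\cdot)$. So for every test function $\phi$,
$$\frac d{dt}\int_0^M\phi(Y)f'(k)\,dk=\int_0^M\phi'(Y)\,\overline Q(t,Y)f'(k)\,dk .$$
Since $f$ and $\phi$ are arbitrary, $Y$ is Lipschitz in $t$, and for a.e. $k$,
\begin{equation}\label{Y}
Y_t=\overline Q(t,Y)\quad\text{for a.e. }t,\qquad |\overline Q|\le M^2 .
\end{equation}

The next lemma shows that certain jumps of the slope spread out as soon as the datum is smoothed.

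\begin{lemma}\label{spread}
Let $u_0\in\PP$ have mass $M$. Suppose that $w_l=u_0'(x_0-)$ and $w_r=u_0'(x_0+)$ satisfy
$$w_l>w_r,\qquad 2w_l+w_r>0 .$$
Then there are $c_*,t_1>0$ and an open interval $\mathcal K$ on which $Y_0\equiv x_0$, with the following property. Let $u_{0,n}\in\PP\cap C^1$ have mass $M$ and converge to $u_0$ in $H^1$. For large $n$, every global positive solution with datum $u_{0,n}$ satisfies
\begin{equation}\label{sp}
Y(t,k')-Y(t,k)\ge c_*t\,(k'-k),\qquad k<k'\ \text{in }\mathcal K,\quad 0\le t\le t_1 .
\end{equation}
\end{lemma}

\begin{proof}
The subscript $0$ refers to $u_0$, and constants may depend on $u_0$. Note that $w_l>0$. Let
$$\beta=\tfrac1{10}\min(w_l,\,w_l-w_r,\,2w_l+w_r),\qquad k_0=\vartheta_0(x_0-),\qquad \mathcal K=(k_0+\beta,k_0+2\beta).$$
The initial momenta converge narrowly, the speeds in (\ref{Y}) are bounded, and $V$ is uniformly Lipschitz. So we can choose a small interval around $x_0$, and then $t_1$, such that the following holds for large $n$ and $t\le t_1$. The interval contains $Y(t,\mathcal K)$, and on it
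$$|V-V_0(x_0)|\le\beta,\qquad \vartheta\le\vartheta_0(x_0)+\beta,\qquad\text{hence}\quad w_\pm\ge w_r-2\beta .$$

Let $k<k'$ in $\mathcal K$, and suppose that $x=Y(t,k)<x'=Y(t,k')$. Since $\vartheta(x)\le\vartheta(x'-)\le k'$, both $w(x+)$ and $w(x'-)$ are at least $w_l-3\beta$. At $x$ we have $w_-\ge w_+>0$, so $\overline Q\le u^2-w_+^2$. At $x'$ we have $2w_-+w_+>0$, so
$$\overline Q-(u^2-w_-^2)=\tfrac13(w_--w_+)(2w_-+w_+)\ge0 .$$
As $w(x+)-w(x'-)=m((x,x'))-\int_x^{x'}u$, it follows that
$$\overline Q(t,x')-\overline Q(t,x)\ge w_l\,m((x,x'))-C(x'-x).$$
Initially $m$ has no atoms, so $Y(0,\cdot)$ is strictly increasing. By (\ref{Y}) and Gronwall's inequality, $Y(t,\cdot)$ stays strictly increasing on $\mathcal K$. Hence $m((x,x'))=k'-k$, and a second use of Gronwall's inequality gives (\ref{sp}) for a.e. $k,k'$. It holds for all $k,k'$ by left continuity.
\end{proof}

\begin{theorem}\label{canon}
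Let $\widetilde S_t:\PP\to\PP$, $t\ge0$, be a semigroup of $H^1$-continuous maps whose orbits are weak solutions of Eq.(\ref{forq}). Then $\widetilde S_t=S_t$ on $\PP$.
\end{theorem}

\begin{proof}
Let $u$ be an orbit. Suppose that $w(t_0)$ has a jump with $2w_-+w_+>0$. Apply Lemma \ref{spread} to the mollifications of $u(t_0)$. By the continuity of $\widetilde S_t$, (\ref{sp}) holds for $u(t_0+t)$. Thus, for some rationals $k<k'$, the time $t_0$ is a zero of $Y(\cdot,k')-Y(\cdot,k)$ which is isolated from the right. There are only countably many such times.

At all other times, every jump has $w_->w_+$ and $2w_-+w_+\le0$. The flux in (\ref{slope}) minus its chord equals
$$-\tfrac13(k-w_-)(k-w_+)(k+w_-+w_+),$$
which is then nonpositive for $w_+\le k\le w_-$. This is Oleinik's chord condition. By the chain rule, the entropy production of a $BV$ solution is concentrated on its jumps, so (\ref{ent}) holds. Theorem \ref{main} completes the proof.
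\end{proof}

\begin{theorem}\label{unst}
Let $\varphi=c_1e^{-|x|}$ with $c_1>0$. There are $t_1,\delta_1>0$ with the following property. Let $u_{0,n}\in\PP\cap C^1$ have mass $2c_1$ and converge to $\varphi$ in $H^1$, as the mollifications of $\varphi$ do. Then any global positive solutions $u_n$ with these data satisfy
$$\inf_{\xi\in\R}\|u_n(t_1)-\varphi(\cdot-\xi)\|_{H^1}\ge\delta_1\quad\text{for all large }n .$$
\end{theorem}

\begin{proof}
At the crest, $w_l=c_1$ and $w_r=-c_1$, so Lemma \ref{spread} applies with $M=2c_1$. Fix $k<k'$ in $\mathcal K$ and let $3\ell=c_*t_1(k'-k)$. By (\ref{sp}), every interval of length $2\ell$ has $m_n(t_1)$-measure at most $M-\min(k,M-k')$. The momentum of $\varphi(\cdot-\xi)$ is a point mass $M$ at $\xi$. With $\phi=(1-|x-\xi|/\ell)_+$, we therefore get
$$\big(\varphi(\cdot-\xi)-u_n(t_1),\,\phi\big)_{H^1}=M-\int\phi\,dm_n(t_1)\ge\min(k,M-k').$$
Since $\|\phi\|_{H^1}$ does not depend on $\xi$ or $n$, the theorem follows.
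\end{proof}

\begin{remark}
There is no conflict with \cite{QLL}, where stability is proved on the lifespan of the strong solution. The two results together show that the solutions in Theorem \ref{unst} are no longer strong at the time $t_1$.
\end{remark}

Along the entropy flow, no peakon is left in the long run.

\begin{theorem}\label{decay}
Let $u_0\in\PP$ have mass $M>0$. Then
$$c\,M^{4/3}t^{-1/3}\le\|S_tu_0\|_{H^1}^2\le C\,M^{4/3}t^{-1/3},$$
where the upper bound holds for all $t>0$ and the lower bound for all sufficiently large $t$.
\end{theorem}

\begin{proof}
By scaling, let $M=1$. Consider first the viscous solution with mollified datum. Put $A=u+w\ge0$ and $B=u-w\ge0$. Then $A-A_x=B+B_x=m$, $\int A=1$ and $\int A^2=\int Am=E$. Let
$$\Pi\triangleq(1-\partial_x)^{-1}(A^2m)=\tfrac13A^3+\tfrac23(1-\partial_x)^{-1}A^3\ \ge\ \tfrac13A^3 .$$
Since $N+P=\frac13u^3+\frac13(1-\partial_x)^{-1}A^3$, (\ref{Luw}) gives $\LL A=\frac12(A^2B-\Pi)$, and so $m\LL A=-\frac12(B\Pi)_x$. The function $\mu=\int_x^\infty m$ takes values in $[0,1]$ and satisfies $\LL\mu=0$. Integrating by parts, we find
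$$\frac d{dt}\int\mu Am\,dx=-\frac12\int B\Pi m\,dx+2\e\int\big(\mu Am-\mu m^2-\tfrac12Am^2\big)dx .$$
Moreover $\int A^3Bm=\frac34\int A^4B+\frac14\int A^5$. Hence the right side is at most $-\frac1{24}\int A^5+2\e E$. Integrate in time, let $\e\to0$, and use the semigroup property. For $u=S_tu_0$ we obtain
$$F(s)\triangleq\int_s^\infty\!\!\int A^5\,dx\,dt\le24E(s),\qquad s\ge0 .$$
By H\"older's inequality, $E^4\le\int A^5$. Thus $-F'\ge(F/24)^4$, and $F(s)\le Cs^{-1/3}$. As $E$ is nonincreasing, $sE(2s)^4\le F(s)$, which is the upper bound.

For the lower bound, note that $\int u^3\le\int A^3\le(\int A^5)^{1/2}$. So $\int_s^{2s}\!\int u^3\le(sF(s))^{1/2}\le Cs^{1/3}$. Summing dyadically and using $|w|\le u$, we get
$$\int_0^t\big\|\tfrac13u^3+P\big\|_{L^1}\,ds\le Ct^{1/3}.$$
Test (\ref{weak}) with $\phi=(1-|x|/R)_+$, where $R=C_4t^{1/3}$ and $C_4$ is large. For large $t$ this gives $\int\phi\,u(t)\,dx\ge\frac12$. The Cauchy-Schwarz inequality then yields $E(t)\ge1/(8R)$.
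\end{proof}

\begin{remark}\label{two}
Theorem \ref{main} does not extend to the system (\ref{sqq}). Take smooth nonnegative $m_0$ and $n_0$ of mass $2c_1$, supported in $(-\frac1j,0)$ and $(0,\frac1j)$ respectively. Then $u_0+u_0'=\int_x^\infty e^{x-y}m_0\,dy$ vanishes for $x\ge0$, and $v_0-v_0'=\int_{-\infty}^xe^{y-x}n_0\,dy$ vanishes for $x\le0$. So $(u_0,v_0)$ is a stationary strong solution, and it tends to $(\varphi,\varphi)$ in $H^1\times H^1$ as $j\to\infty$. Any continuous flow extending the strong solutions must therefore fix $(\varphi,\varphi)$. By (\ref{Y}), the stationary function $\varphi$ is not a weak solution of Eq.(\ref{forq}), since $\overline Q=\frac23c_1^2$ at its crest. Thus no continuous flow on $H^1\times H^1$ extends the strong solutions of (\ref{sqq}) and reduces to weak solutions of (\ref{forq}) when $v=u$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

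\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A. Bressan and A. Constantin, Global conservative solutions of the Camassa-Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{CH} R. Camassa and D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{ChS} X. Chang and J. Szmigielski, Lax integrability and the peakon problem for the modified Camassa-Holm equation, \emph{Comm. Math. Phys.} 358 (2018), 295--341.

\bibitem{CCL} G. Chen, R. M. Chen and Y. Liu, Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation, \emph{Indiana Univ. Math. J.} 67 (2018), 2393--2433.

\bibitem{CLQZ} R. M. Chen, Y. Liu, C. Qu and S. Zhang, Oscillation-induced blow-up to the modified Camassa-Holm equation with linear dispersion, \emph{Adv. Math.} 272 (2015), 225--251.

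\bibitem{CE} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

\bibitem{CS} A. Constantin and W. Strauss, Stability of peakons, \emph{Comm. Pure Appl. Math.} 53 (2000), 603--610.

\bibitem{DKT} C. De Lellis, T. Kappeler and P. Topalov, Low-regularity solutions of the periodic Camassa-Holm equation, \emph{Comm. Partial Differential Equations} 32 (2007), 87--126.

\bibitem{Fo} A. Fokas, On a class of physically important integrable equations, \emph{Physica D} 87 (1995), 145--150.

\bibitem{FGLQ} Y. Fu, G. Gui, Y. Liu and C. Qu, On the Cauchy problem for the integrable Camassa-Holm type equation with cubic nonlinearity, arXiv:1108.5368.

\bibitem{Fu} B. Fuchssteiner, Some tricks from the symmetry-toolbox for nonlinear equations: generalizations of the Camassa-Holm equation, \emph{Physica D} 95 (1996), 229--243.

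\bibitem{GL1} Y. Gao and J.-G. Liu, Global convergence of a sticky particle method for the modified Camassa-Holm equation, \emph{SIAM J. Math. Anal.} 49 (2017), 1267--1294.

\bibitem{GL2} Y. Gao and J.-G. Liu, The modified Camassa-Holm equation in Lagrangian coordinates, \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 2545--2592.

\bibitem{Ge} D.-A. Geba, Ill-posedness in the critical Sobolev space for the Fokas-Olver-Rosenau-Qiao equation, arXiv:2607.13259.

\bibitem{GLOQ} G. Gui, Y. Liu, P. Olver and C. Qu, Wave-breaking and peakons for a modified Camassa-Holm equation, \emph{Comm. Math. Phys.} 319 (2013), 731--759.

\bibitem{HH} A. Himonas and C. Holliman, Non-uniqueness for the Fokas-Olver-Rosenau-Qiao equation, \emph{J. Math. Anal. Appl.} 470 (2019), 647--658.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Mat. Sb.} 81 (1970), 228--255.

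\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

\bibitem{Ma} E. Marconi, Regularity estimates for scalar conservation laws in one space dimension, arXiv:1708.07687.

\bibitem{Mi} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016), 469--482.

\bibitem{Mu} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{OR} P. Olver and P. Rosenau, Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support, \emph{Phys. Rev. E} 53 (1996), 1900--1906.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

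\bibitem{Q} Z. Qiao, A new integrable equation with cuspons and W/M-shape-peaks solitons, \emph{J. Math. Phys.} 47 (2006), 112701.

\bibitem{QLL} C. Qu, X. Liu and Y. Liu, Stability of peakons for an integrable modified Camassa-Holm equation with cubic nonlinearity, \emph{Comm. Math. Phys.} 322 (2013), 967--997.

\bibitem{SQQ} J. Song, C. Qu and Z. Qiao, A new integrable two-component system with cubic nonlinearity, \emph{J. Math. Phys.} 52 (2011), 013503.

\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.

\bibitem{XZ} Z. Xin and P. Zhang, On the weak solutions to a shallow water equation, \emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\bibitem{YQZ} K. Yan, Z. Qiao and Y. Zhang, Blow-up phenomena for an integrable two-component Camassa-Holm system with cubic nonlinearity and peakon solutions, arXiv:1507.08368.

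\bibitem{Z} Q. Zhang, Global wellposedness of cubic Camassa-Holm equations, \emph{Nonlinear Anal.} 133 (2016), 61--73.

\end{thebibliography}

\end{document}
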